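\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[Mixing of Commuting Nilmanifold Automorphisms]
{A Short Proof of Exponential Mixing for Commuting Nilmanifold Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Gorodnik and Spatzier that a $\Z^l$-action by ergodic automorphisms of a compact nilmanifold is exponentially 3-mixing. It uses neither the Green--Tao equidistribution theorem, nor linear forms in logarithms, nor the Subspace Theorem. With the Subspace Theorem as the only additional input, the same argument gives exponential mixing of all orders.
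\end{abstract}

\maketitle

\section{Introduction}

A measure-preserving action $\alpha$ of $\Z^l$ on a probability space $(X,\mu)$ is called \emph{$(s+1)$-mixing} if any bounded measurable functions $f_0,\ldots,f_s$ satisfy
\begin{equation}\label{eq:mixing}
\int_X \prod_{i=0}^s f_i(\alpha(z_i)x)\,d\mu(x)\longrightarrow \prod_{i=0}^s\int_X f_i\,d\mu
\end{equation}
when the quantity
\[
N(z_0,\ldots,z_s):=\exp\Big(\min_{i\ne j}\|z_i-z_j\|\Big)
\]
tends to infinity. For automorphisms of a torus this is a question about linear equations in algebraic units, and K.~Schmidt and T.~Ward \cite{SW} used such equations to show that 2-mixing implies mixing of all orders. A.~Gorodnik and R.~Spatzier \cite{GS} extended this to nilmanifolds and obtained an exponential rate for $s\le 2$. Later T.~B\'enard and P.~Varj\'u \cite{BV} simplified the argument and obtained an exponential rate for every $s$. Both \cite{GS} and \cite{BV} rest on the quantitative equidistribution theorem of B.~Green and T.~Tao \cite{GT} and on a deep Diophantine theorem.

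The purpose of this paper is to remove the first of these ingredients for all $s$, and both of them for $s\le2$.

\subsection{Main results}
Throughout, $X=G/\Lambda$ is a compact nilmanifold: $G$ is a nontrivial connected simply connected nilpotent Lie group, and $\Lambda$ is a lattice in $G$. We write $\mu$ for the invariant probability measure, $\Aut(X)$ for the group of automorphisms of $G$ that map $\Lambda$ onto itself, and $C^\theta(X)$ for the space of $\theta$-H\"older functions for a Riemannian metric on $X$.

We begin with the main theorem of \cite{GS}.

\begin{theorem}[A.~Gorodnik, R.~Spatzier]\label{th:three}
Suppose that $\alpha:\Z^l\to\Aut(X)$ is a homomorphism and that $\alpha(z)$ is ergodic whenever $z\ne0$. Let $s\in\{1,2\}$ and $0<\theta\le 1$. Then there is $\eta>0$ such that
\begin{equation}\label{eq:main}
\int_X \prod_{i=0}^s f_i(\alpha(z_i)x)\,d\mu(x)=\prod_{i=0}^s\int_X f_i\,d\mu
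+O\Big(N(z_0,\ldots,z_s)^{-\eta}\prod_{i=0}^s\|f_i\|_{C^\theta}\Big)
\end{equation}
for all $f_0,\ldots,f_s\in C^\theta(X)$ and $z_0,\ldots,z_s\in\Z^l$.
\end{theorem}

Our proof needs only basic facts about nilmanifolds, algebraic integers and Fourier series. The main step is Proposition \ref{p:lift}. It implies that for any tuple of automorphisms, commuting or not, the mixing error on $X$ is bounded by a fixed power of the mixing error on the maximal torus factor. The reason is as follows. The integral in \eqref{eq:main} is taken against a measure on $X^{s+1}$ which is invariant under a subgroup of $G^{s+1}$ projecting \emph{onto} every factor. We may therefore average along a flow chosen in the next-to-last term of the lower central series. Such a flow commutes with all translations up to central elements, and on a Fourier mode of the centre these act by scalars. One application of the Cauchy--Schwarz inequality then lowers the nilpotency class by one. On the torus we are left with the equation $x_0+x_1+x_2=0$ in algebraic integers, which we treat by a residue computation.

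\vspace{0.2cm}

Replacing that computation by W.~Schmidt's Subspace Theorem, we obtain all orders.

\begin{theorem}[A.~Gorodnik, R.~Spatzier; T.~B\'enard, P.~Varj\'u]\label{th:all}
Let $\alpha$ be as in Theorem \ref{th:three}. For every $s\ge1$ and $0<\theta\le1$, estimate \eqref{eq:main} holds with some $\eta>0$. Moreover, \eqref{eq:mixing} holds for all $f_0,\ldots,f_s\in L^\infty(X)$, and uniformly on bounded subsets of $C^\theta(X)$.
\end{theorem}

The second assertion is \cite[Th.~1.2]{GS}, and the rate is due to \cite{BV}. In both theorems the exponent $\eta$ can be computed from our proof, but the implied constant cannot. For $s\le 2$ an effective constant is available through linear forms in logarithms; see \cite[Sec.~1.2]{BV}.

\vspace{0.2cm}

The method also applies to shapes. The following is \cite[Th.~1.3]{GS}, with the Anosov assumption relaxed to ergodicity.

\begin{theorem}\label{th:shape}
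Let $\alpha_0,\ldots,\alpha_s\in\Aut(X)$ commute, and suppose that $\alpha_i\alpha_j^{-1}$ is ergodic for $i\ne j$. Then for $0<\theta\le 1$ there is $\rho\in(0,1)$ such that
\[
\int_X \prod_{i=0}^s f_i(\alpha_i^n x)\,d\mu(x)=\prod_{i=0}^s\int_X f_i\,d\mu
+O\Big(\rho^n\prod_{i=0}^s\|f_i\|_{C^\theta}\Big)
\]
for all $f_0,\ldots,f_s\in C^\theta(X)$ and $n\in\N$.
\end{theorem}

\subsection{Relation to earlier work}
The closest earlier proof, and the simplest known to us, is that of B\'enard and Varj\'u \cite{BV}. From it we take the formulation in terms of a measure on $X^{s+1}$, the triangularisation in Section \ref{sec:torus}, and the way of applying the Subspace Theorem in Section \ref{sec:dioph2}, which goes back to J.-H.~Evertse \cite{Ev}. Lemma \ref{l:growth} is a form of \cite[Lem.~2.1]{GS}. We include proofs of all these steps.

Proposition \ref{p:lift} takes the place of the Green--Tao theorem. Its proof makes quantitative two classical ideas: H.~Furstenberg's lifting of unique ergodicity to group extensions \cite{Fu}, and the commutator argument in the work of L.~Green \cite{Gr} and W.~Parry \cite{Pa} on spectra of nilflows. Central Fourier expansion followed by Cauchy--Schwarz is also the starting point of \cite{GT}. What makes the rest of that paper unnecessary here is the choice of the flow. Reductions to the torus factor were obtained by B.~Bekka and Y.~Guivarc'h \cite{BeG} for 2-mixing and spectral gaps, and by W.~He, T.~Lakrec and E.~Lindenstrauss \cite{HLL} for certain random walks. A spectral approach to multiple mixing is due to Z.~J.~Wang \cite{Wa}. In higher rank it assumes only one ergodic element, and gives uniform estimates for sets of tuples $(z_0,\ldots,z_s)$ of density close to one.

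Section \ref{sec:dioph} takes the place of linear forms in logarithms. It is an instance of the hypergeometric method of Thue and Siegel. The idea of comparing one solution with a high power of another through Pad\'e approximants is taken from F.~Beukers and H.~P.~Schlickewei \cite{BS}, and sorting solutions into finitely many classes is a standard device going back to Mahler.

\section{Exponential 3-mixing}\label{sec:three}

After fixing notation, we prove three auxiliary estimates in Sections \ref{sec:growth}--\ref{sec:fourier}. Theorem \ref{th:three} is then proved for tori in Section \ref{sec:torus}, and for all nilmanifolds in Section \ref{sec:general}. The restriction $s\le2$ enters only through Proposition \ref{p:three}, so we write everything else for a general $s\ge1$.

\subsection{Notation}\label{sec:notation}
Decreasing $\theta$, we may assume that $0<\theta<1$. Functions are complex-valued, and $e(t)=e^{2\pi i t}$. Implied constants may depend on $X$, $\alpha$, $s$, $\theta$ and the number field under consideration, but never on the functions or on the $z_i$.

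Fix a Euclidean norm on the Lie algebra $\cL(G)$. Let $\|f\|_\theta$ be the least $C$ such that
\[
|f(x)|\le C\quad\text{and}\quad |f(\exp(v)x)-f(x)|\le C\|v\|^\theta
\quad\text{for all $x\in X$, $v\in\cL(G)$.}
\]
The distance from $x$ to $\exp(v)x$ is $O(\|v\|)$, so $\|f\|_\theta\ll\|f\|_{C^\theta}$. We use the same definition on the nilmanifold $X^{s+1}$, whose invariant probability measure we denote by $m$.

For $\beta=(\beta_0,\ldots,\beta_s)\in\Aut(X)^{s+1}$, let $\nu=\nu_\beta$ be the image of $\mu$ under the map $x\mapsto(\beta_0x,\ldots,\beta_sx)$, and set
\[
E_X(\beta)=\sup\big\{|\nu(F)-m(F)|:\ F:X^{s+1}\to\C,\ \|F\|_\theta\le1\big\}.
\]
Since $\nu\ne m$, we have $0<E_X(\beta)\le2$. As $\|f_0\otimes\cdots\otimes f_s\|_\theta\ll\prod_i\|f_i\|_\theta$, estimate \eqref{eq:main} will follow from
\begin{equation}\label{eq:goal}
E_X(\alpha(z_0),\ldots,\alpha(z_s))\ll N(z_0,\ldots,z_s)^{-\eta}.
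\end{equation}

Let $K\subset\C$ be a number field of degree $D$ with ring of integers $\cO$. The letter $\sigma$ ranges over the $D$ embeddings of $K$ in $\C$, and $|a|_\sigma=|\sigma(a)|$. The norm of an algebraic integer lies in $\Z$, so
\begin{equation}\label{eq:norm}
\prod_\sigma|a|_\sigma\ge1\quad\text{for $a\in\cO\setminus\{0\}$,}
\end{equation}
with equality for units. For a tuple $x=(x_i)$ of elements of $\cO$ we put
\[
\|x\|_\sigma=\max_i|x_i|_\sigma,\qquad H(x)=\prod_\sigma\|x\|_\sigma,\qquad
M(x)=\prod_\sigma\prod_i|x_i|_\sigma .
\]
If no $x_i$ is zero, then \eqref{eq:norm} gives $H(x)\ge 1$, $M(x)\ge1$ and
\begin{equation}\label{eq:ratio}
|x_i/x_j|_\sigma\le |x_i|_\sigma\prod_{\sigma'\ne\sigma}|x_j|_{\sigma'}\le H(x).
\end{equation}

\subsection{Estimates on characters}\label{sec:growth}

\begin{lemma}\label{l:growth}
If $\chi:\Z^l\to\cO^\times$ is an injective homomorphism, then there is $c>0$ such that $\max_\sigma|\chi(z)|_\sigma\ge e^{c\|z\|}$ for all $z\in\Z^l$.
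\end{lemma}

\begin{proof}
The function $\ell(z)=\max_\sigma\log|\chi(z)|_\sigma$ is a maximum of finitely many linear forms, so it extends to a positively homogeneous Lipschitz function on $\R^l$. Only finitely many elements of $\cO$ have all their conjugates in a given disc. Hence $\ell(z)\to+\infty$ as $z\to\infty$ in $\Z^l$, and by the Lipschitz property also in $\R^l$. Therefore $\ell$ is positive on the unit sphere, and we take $c$ to be its minimum there.
\end{proof}

\subsection{Diophantine estimates}\label{sec:dioph}
Let
\[
\Sigma_s=\{x\in(\cO\setminus\{0\})^{s+1}:\ x_0+\cdots+x_s=0\}.
\]

\begin{proposition}\label{p:three}
Let $s\in\{1,2\}$. For every $x\in\Sigma_s$ there are $i\ne j$ such that
\[
\max_\sigma|x_i/x_j|_\sigma\ll M(x)^4 .
\]
\end{proposition}

For the proof we need linear relations with small coefficients between high powers of $x_0,x_1,x_2$. In this subsection $(i,j,k)$ is a permutation of $(0,1,2)$.

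\begin{lemma}\label{l:pade}
Let $x\in\Sigma_2$ and $n\ge1$. There are linearly independent vectors $r^{(1)},r^{(2)}\in\cO^3$, each with coordinate sum zero, such that
\[
|r^{(b)}_i|_\sigma\le 8^n\,|x_i|_\sigma^{2n}\,\|x\|_\sigma^{n+b}\quad\text{for all $b$, $i$ and $\sigma$.}
\]
\end{lemma}

\begin{proof}
Put $(t_0,t_1,t_2)=(0,-x_2,x_1)$, so that $t_i-t_j=\pm x_k\ne 0$. For $b=1,2$, let $r^{(b)}_i$ be the residue at $t_i$ of
\[
\phi_b(t)=\frac{(x_0x_1x_2)^{2n}\,t^{b-1}}{(t-t_0)^n(t-t_1)^n(t-t_2)^n}.
\]
At infinity $\phi_b(t)=O(|t|^{1-3n})=O(|t|^{-2})$, so the three residues add up to zero.

Suppose that a linear combination $\phi$ of $\phi_1,\phi_2$ has all residues zero. Then $\phi$ has a rational primitive $\psi$ which is $O(|t|^{2-3n})$ at infinity and has poles of order at most $n-1$ at the $t_i$. Thus $\psi(t)\prod_i(t-t_i)^{n-1}$ is a polynomial vanishing at infinity, and $\phi=0$. This proves the independence.

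The substitution $t=t_i+x_jx_ku$ shows that $r_i^{(b)}=\pm x_i^{2n}x_jx_kP$, where $P$ is the coefficient of $u^{n-1}$ in
\[
(t_i+x_jx_ku)^{b-1}(1\pm x_ju)^{-n}(1\pm x_ku)^{-n}.
\]
This $P$ is a homogeneous polynomial of degree $n+b-2$ in $x_0,x_1,x_2$ with coefficients in $\Z$. The sum of their absolute values is at most the coefficient of $u^{n-1}$ in $(1+u)(1-u)^{-2n}$. Evaluating this series at $u=1/2$ bounds that coefficient by $2^{n-1}\cdot\frac32\cdot4^n\le 8^n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:three}]
If $s=1$, then $x_0/x_1=-1$. Let $s=2$. By \eqref{eq:ratio}, it is enough to prove that $H(x)\ll M(x)^4$ for $x\in\Sigma_2$ with $H(x)>1$. For such $x$ we can write, again by \eqref{eq:ratio},
\[
|x_i|_\sigma=\|x\|_\sigma\, H(x)^{-\gamma_{\sigma i}(x)}\quad\text{with $\gamma_{\sigma i}(x)\in[0,1]$.}
\]
Divide these $x$ into finitely many classes, on each of which every $\gamma_{\sigma i}$ varies by at most $\delta=1/(4D)$. The classes on which $H$ is bounded affect only the implied constant. So let $x$ lie in a class on which $H$ is unbounded, and put $h=H(x)$. For arbitrarily large $n$ this class contains an element $y$ with $h^{2n}\le H(y)<h^{2n+2}$. Then for all $j$ and $\sigma$,
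\begin{equation}\label{eq:y}
\frac{|y_j|_\sigma}{\|y\|_\sigma}\le h^{-2n\gamma_{\sigma j}(y)}
\le h^{2n\delta}\Big(\frac{|x_j|_\sigma}{\|x\|_\sigma}\Big)^{2n}.
\end{equation}

One of the vectors $r=r^{(b)}$ of Lemma \ref{l:pade} is not proportional to $y$. Both $r$ and $y$ have coordinate sum zero, so
\[
\Delta:=r_0y_1-r_1y_0=r_1y_2-r_2y_1=r_2y_0-r_0y_2
\]
is a nonzero element of $\cO$. Given $\sigma$, choose $k$ with $|x_k|_\sigma=\|x\|_\sigma$ and use the expression $\Delta=\pm(r_iy_j-r_jy_i)$. Since $|x_ix_j|_\sigma=|x_0x_1x_2|_\sigma/\|x\|_\sigma$, Lemma \ref{l:pade} and \eqref{eq:y} give
\[
|\Delta|_\sigma\le 2\cdot8^n\,h^{2n\delta}\,\|y\|_\sigma\,|x_0x_1x_2|_\sigma^{2n}\,\|x\|_\sigma^{b-3n}.
\]
We multiply over $\sigma$ and apply \eqref{eq:norm}:
\[
1\le 2^D8^{nD}h^{n/2}H(y)M(x)^{2n}h^{b-3n}\le 2^Dh^4\big(8^DM(x)^2h^{-1/2}\big)^n .
\]
As $n$ can be arbitrarily large, $h\le64^DM(x)^4$.
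\end{proof}

\subsection{Fourier expansion along the centre}\label{sec:fourier}
Let $G=G_1\supset G_2\supset\cdots$ be the lower central series, and let $Z=G_k$ be its last nontrivial term. Then $Z$ is central, $Z\cap\Lambda$ is a lattice in $Z$, and for $k\ge2$ the quotient $Y=G/(Z\Lambda)$ is a compact nilmanifold of class $k-1$ (see \cite[Ch.~5]{CG}). The group $\Aut(X)$ acts on $Y$ by automorphisms.

Identify $\cL(Z)^{s+1}$ with $\R^p$ so that $(Z\cap\Lambda)^{s+1}$ corresponds to $\Z^p$. We say that a function $F$ on $X^{s+1}$ has \emph{frequency} $\xi\in\Z^p$ if
\[
F(\exp(u)x)=e(\xi\cdot u)F(x)\quad\text{for all $u\in\R^p$, $x\in X^{s+1}$.}
\]
If $\xi\ne0$, this forces $m(F)=0$.

\begin{lemma}\label{l:fejer}
For every $\beta\in\Aut(X)^{s+1}$ and every integer $R\ge1$,
\[
E_X(\beta)\ll R^{-\theta}+R^p\sup_F|\nu(F)-m(F)|,
\]
where $F$ ranges over the functions with $\|F\|_\theta\le1$ that have a frequency $\xi$ with $\|\xi\|_\infty<R$.
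\end{lemma}

\begin{proof}
Let $I=[-\frac12,\frac12]^p$. The Fej\'er kernel
\[
\Phi(u)=\prod_{j=1}^p\frac{\sin^2(\pi Ru_j)}{R\sin^2(\pi u_j)}=\sum_{\|\xi\|_\infty<R}c_\xi\, e(-\xi\cdot u)
\]
has $0\le c_\xi\le1$. Each factor has integral one and is $O(\min(R,R^{-1}u_j^{-2}))$ on $I$. Hence $\int_I\|u\|^\theta\Phi(u)\,du\ll R^{-\theta}$, and any $F$ with $\|F\|_\theta\le1$ satisfies
\[
F=\sum_{\|\xi\|_\infty<R}c_\xi F_\xi+O(R^{-\theta}),\quad\text{where}\quad
F_\xi(x)=\int_I F(\exp(u)x)e(-\xi\cdot u)\,du .
\]
The function $F_\xi$ has frequency $\xi$, and $\|F_\xi\|_\theta\le1$ because $Z$ is central.
\end{proof}

\subsection{3-mixing on tori}\label{sec:torus}
We prove \eqref{eq:goal} for $X=\R^d/\Z^d$. Here $Z=G$ and $\alpha(z)\in\mathrm{GL}_d(\Z)$. We write frequencies as $\xi=(q_0,\ldots,q_s)$ with row vectors $q_i\in\Z^d$. A function $F$ of frequency $\xi$ is a multiple of a character, so $\nu(F)=m(F)$ unless $\xi$ is a nonzero solution of
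\begin{equation}\label{eq:relation}
q_0\alpha(z_0)+\cdots+q_s\alpha(z_s)=0.
\end{equation}
Take a nonzero solution for which $Q=\|\xi\|_\infty$ is least. Lemma \ref{l:fejer} with $R=Q$ gives
\begin{equation}\label{eq:EQ}
E_X(\alpha(z_0),\ldots,\alpha(z_s))\ll Q^{-\theta},
\end{equation}
and it remains to bound $Q$ from below.

The commuting matrices $\alpha(z)$ are simultaneously upper triangular in some basis $w_1,\ldots,w_d\in\cO^d$ of $K^d$, where the number field $K$ and the basis depend only on $\alpha$. The diagonal entries are homomorphisms $\chi_1,\ldots,\chi_d:\Z^l\to\cO^\times$. Let $h$ be the first index for which the numbers $a_i=q_iw_h\in\cO$ are not all zero, and put $\chi=\chi_h$. Applying \eqref{eq:relation} to $w_h$, we get
\[
\chi(z_0)a_0+\cdots+\chi(z_s)a_s=0 .
\]
The nonzero terms $x_i=\chi(z_i)a_i$ form an element $x\in\Sigma_{s'}$ with $1\le s'\le s$. Since $|a_i|_\sigma\ll Q$ and the $\chi(z_i)$ are units, $M(x)\ll Q^{(s+1)D}$. By \eqref{eq:ratio}, we also have $|a_j/a_i|_\sigma\le H(a_i,a_j)\ll Q^D$ when $a_ia_j\ne0$. So Proposition \ref{p:three} provides $i\ne j$ with
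\begin{equation}\label{eq:Q}
\max_\sigma|\chi(z_i-z_j)|_\sigma=\max_\sigma|x_i/x_j|_\sigma|a_j/a_i|_\sigma\ll Q^L,
\qquad L=(4s+5)D.
\end{equation}

Only now do we use ergodicity. An ergodic toral automorphism has no root of unity as an eigenvalue, so $\chi_1,\ldots,\chi_d$ are injective. By Lemma \ref{l:growth}, the left side of \eqref{eq:Q} is at least $N(z_0,\ldots,z_s)^c$, with $c>0$ depending only on $\alpha$. Together with \eqref{eq:EQ}, this proves \eqref{eq:goal} with $\eta=c\theta/L$.

\subsection{3-mixing in general}\label{sec:general}
We keep the notation of Section \ref{sec:fourier}, and give $\cL(G/Z)$ the quotient norm.

\begin{proposition}\label{p:lift}
If $k\ge2$, then uniformly in $\beta\in\Aut(X)^{s+1}$,
\[
E_X(\beta)\ll E_Y(\beta)^\kappa,\qquad \kappa=\frac{\theta}{4(p+\theta)}.
\]
\end{proposition}

\begin{proof}
Put $E=E_Y(\beta)$. A function $F$ of frequency zero descends to $Y^{s+1}$ without increase of norm, and $\nu$, $m$ project to the corresponding measures there. Thus
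\begin{equation}\label{eq:zero}
|\nu(F)-m(F)|\le E\,\|F\|_\theta\quad\text{if $F$ has frequency zero.}
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
|\nu(F)|\ll E^{1/4}\quad\text{if $\|F\|_\theta\le1$ and $F$ has frequency $\xi\ne0$,}
\end{equation}
uniformly in $\xi$. Granting this, Lemma \ref{l:fejer} gives $E_X(\beta)\ll R^{-\theta}+R^pE^{1/4}$, and the proposition follows on taking $R=\lceil E^{-\kappa/\theta}\rceil$.

To prove \eqref{eq:claim}, we first choose a flow. For $u\in\cL(G_{k-1})$ put $w=(\beta_{0*}u,\ldots,\beta_{s*}u)$, where $\beta_{i*}$ is the differential of $\beta_i$. Since $\mu$ is invariant under $\exp(tu)$, the measure $\nu$ is invariant under $\exp(tw)$. For every $v\in\cL(G)^{s+1}$ the bracket $[w,v]$ lies in $\cL(Z)^{s+1}$, so we have a linear form
\[
\lambda(v)=\xi\cdot[w,v].
\]
Each $\beta_{i*}$ maps $\cL(G_{k-1})$ onto itself, and $[\cL(G_{k-1}),\cL(G)]=\cL(Z)$. Considering $v$ supported in a factor on which $\xi$ is nonzero, we see that $\lambda\ne0$ for some $u$. We fix such a $u$ and rescale it so that $\|\lambda\|=1$. The size of $w$ will play no role.

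Let $F_t(x)=F(\exp(tw)x)$. This function has frequency $\xi$, and $|F_t|\le 1$. As $[w,v]$ is central,
\[
\exp(tw)\exp(v)=\exp(t[w,v])\exp(v)\exp(tw).
\]
Therefore $F_t(\exp(v)x)=e(t\lambda(v))F(\exp(v)\exp(tw)x)$, and so
\begin{equation}\label{eq:key}
\big|F_t(\exp(v)x)-e(t\lambda(v))F_t(x)\big|\le\|v\|^\theta\quad\text{for all $t$, $v$, $x$.}
\end{equation}
This has two consequences. First, since $|e(y)-1|\le2\pi|y|^\theta$,
\begin{equation}\label{eq:holder}
\|F_t\|_\theta\le1+2\pi|t|^\theta .
\end{equation}
Second, for $t\ne t'$ choose $v$ with $(t-t')\lambda(v)=\frac12$ and $\|v\|=\frac12|t-t'|^{-1}$. By \eqref{eq:key}, the function $\Psi=F_t\overline{F_{t'}}$ satisfies $|\Psi(\exp(v)x)+\Psi(x)|\le2\|v\|^\theta$. Integrating against the invariant measure $m$, we obtain
\begin{equation}\label{eq:decay}
|m(F_t\overline{F_{t'}})|\le|t-t'|^{-\theta}.
\end{equation}

Now let $T\ge1$ and $A=\frac1T\int_0^TF_t\,dt$. Then $\nu(A)=\nu(F)$, and $|A|^2$ has frequency zero. By \eqref{eq:holder} and $|A|\le1$ we have $\||A|^2\|_\theta\ll T^\theta$. By \eqref{eq:decay} and $\theta<1$ we have $m(|A|^2)\ll T^{-\theta}$. The Cauchy--Schwarz inequality and \eqref{eq:zero} yield
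\[
|\nu(F)|^2\le\nu(|A|^2)\le m(|A|^2)+E\,\||A|^2\|_\theta\ll T^{-\theta}+ET^\theta .
\]
The choice $T^\theta=(2/E)^{1/2}$ gives \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:three}]
We prove \eqref{eq:goal} by induction on the class $k$. The case $k=1$ is Section \ref{sec:torus}. If $k\ge2$, then every $\alpha(z)$ with $z\ne0$ is ergodic on the factor $Y$. Hence \eqref{eq:goal} holds for $Y$ with some exponent $\eta$, and by Proposition \ref{p:lift} it holds for $X$ with exponent $\kappa\eta$.
\end{proof}

\section{Higher order mixing}

To prove Theorem \ref{th:all}, we only have to extend Proposition \ref{p:three} to all $s$. The argument below does not rely on Lemma \ref{l:pade}, so a reader who accepts the Subspace Theorem may skip the proofs in Section \ref{sec:dioph}.

\subsection{Diophantine estimates}\label{sec:dioph2}
We use the following case of the Subspace Theorem \cite[Th.~7.2.2, Cor.~7.2.5]{BG}. (For nonzero integral vectors our $H$ is at least the usual projective height.)

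\begin{theorem}[W.~Schmidt]\label{th:subspace}
Let $s\ge2$ and $\epsilon>0$. For each $\sigma$, let $L_{\sigma1},\ldots,L_{\sigma s}$ be linearly independent linear forms on $K^s$, the same for complex conjugate embeddings. Then the nonzero $y\in\cO^s$ with
\[
\prod_\sigma\prod_{j=1}^s|L_{\sigma j}(y)|_\sigma<H(y)^{-\epsilon}
\]
lie in finitely many proper subspaces of $K^s$.
\end{theorem}

\begin{proposition}\label{p:all}
The conclusion of Proposition \ref{p:three} holds for every $s\ge1$.
\end{proposition}

\begin{proof}
We argue by induction, the case $s=1$ being trivial. Let $s\ge 2$ and $x\in\Sigma_s$. By \eqref{eq:ratio}, we may assume that $H(x)>M(x)^2$. Regard $x_0,\ldots,x_s$ as linear forms in $y=(x_1,\ldots,x_s)$; any $s$ of them are independent. For each $\sigma$, discard the first $x_i$ with $|x_i|_\sigma=\|x\|_\sigma$, and call the remaining forms $L_{\sigma j}$. Then
\[
\prod_\sigma\prod_{j=1}^s|L_{\sigma j}(y)|_\sigma=\frac{M(x)}{H(x)}<H(x)^{-1/2}\le H(y)^{-1/2}.
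\]
Only finitely many systems of forms arise in this way. So by Theorem \ref{th:subspace},
\[
c_1x_1+\cdots+c_sx_s=0
\]
for some $(c_1,\ldots,c_s)$ in a finite subset of $\cO^s\setminus\{0\}$ that does not depend on $x$. The nonzero terms $c_ix_i$ form an element $x'\in\Sigma_{s'}$ with $1\le s'<s$, and $M(x')\ll M(x)$ by \eqref{eq:norm}. By induction there are $i\ne j$ with $c_ic_j\ne0$ and $\max_\sigma|c_ix_i/(c_jx_j)|_\sigma\ll M(x)^4$. As $c_i/c_j$ takes finitely many values, the proposition follows.
\end{proof}

\subsection{Higher order mixing in general}

\begin{proof}[Proof of Theorem \ref{th:all}]
With Proposition \ref{p:all} in place of Proposition \ref{p:three}, Sections \ref{sec:torus} and \ref{sec:general} prove \eqref{eq:goal}, and hence \eqref{eq:main}, for every $s$. This includes the uniformity on bounded subsets of $C^\theta(X)$. Given $f_i\in L^\infty(X)$ and $\epsilon>0$, choose smooth $f_i'$ with $\|f_i'\|_\infty\le\|f_i\|_\infty$ and $\|f_i-f_i'\|_1\le\epsilon$. Since $\alpha$ preserves $\mu$, replacing the $f_i$ by the $f'_i$ changes each side of \eqref{eq:mixing} by at most $(s+1)\epsilon\max_i\|f_i\|_\infty^s$. Hence \eqref{eq:mixing} holds for the $f_i$.
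\end{proof}

\section{Exponential mixing of shapes}

\begin{proof}[Proof of Theorem \ref{th:shape}]
It suffices to show that $E_X(\alpha_0^n,\ldots,\alpha_s^n)$ decays exponentially in $n$. By Proposition \ref{p:lift}, we may assume that $X$ is a torus. Let $b_0,\ldots,b_s$ be the standard basis of $\Z^{s+1}$. Define an action by $\alpha(b_i)=\alpha_i$, and take $z_i=nb_i$. Estimates \eqref{eq:EQ} and \eqref{eq:Q} were obtained without ergodicity, and by Proposition \ref{p:all} they hold for all $s$. For $i\ne j$, each $\chi_h(b_i-b_j)$ is an eigenvalue of the ergodic automorphism $\alpha_i\alpha_j^{-1}$, so it is not a root of unity. By Lemma \ref{l:growth} with $l=1$, the left side of \eqref{eq:Q} is at least $e^{cn}$ for a fixed $c>0$. Then \eqref{eq:EQ} gives $E_X(\alpha_0^n,\ldots,\alpha_s^n)\ll e^{-c\theta n/L}$.
\end{proof}

\end{document}
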